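\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem} \setlist[enumerate]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newcommand{\D}{\mathbf{D}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\G}{\mathscr{G}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\loc}{\mathrm{ll}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
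\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[Structure and control for Iwasawa--Dieudonn\'e modules]{A short proof of the structure and control theorems for Iwasawa--Dieudonn\'e modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a tower of curves over a perfect field of characteristic $p$, with pro-$p$ Galois group. Cais attached Iwasawa--Dieudonn\'e modules to its generalized Jacobians and proved freeness, control and duality theorems for them. We give a short proof of these theorems. The differentials on which the Cartier operator is bijective form a direct summand of the differentials on the affine \'etale locus, where Galois descent applies. A form of Nakayama's lemma for Frobenius then lifts freeness and control together to the Dieudonn\'e module. The proof uses no de~Rham cohomology and no traces of differentials, and Nakajima's equivariant Deuring--Shafarevich formula is a consequence instead of an input.
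\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, with Witt ring $W$ and Frobenius $\sigma$. All curves will be smooth, proper and geometrically connected over $k$. Let $\Gamma$ be an infinite pro-$p$ group in which open normal subgroups $\Gamma=\Gamma_0\supsetneq\Gamma_1\supsetneq\cdots$ form a neighborhood basis of $1$. We consider a \emph{$\Gamma$-tower}: a sequence of curves $\cdots\to X_1\to X_0$ with compatible left actions of $\Gamma$ that make $X_n\to X_0$ generically Galois with group $\Gamma/\Gamma_n$. These covers are assumed to be \'etale outside one finite set $\Sigma$ of closed points of $X_0$, which may be empty. The letter $\pi$ denotes any of the maps $X_n\to X_m$.

Let $\G_n=\G_n^{\et}\times\G_n^{\mult}\times\G_n^{\loc}$ be the $p$-divisible group of the Jacobian of $X_n$, split into its \'etale, multiplicative and local--local parts. Write $\D$ for the contravariant Dieudonn\'e functor. The \emph{Iwasawa--Dieudonn\'e modules} of the tower are the limits $\D^\star:=\varprojlim_n\D(\G_n^\star)$ along the maps $\D(\pi^*)$. They carry semilinear operators $F$ and $V$, and are left modules over
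\[
\Lambda:=\varprojlim_n\Lambda_n,\qquad \Lambda_n:=W[\Gamma/\Gamma_n].
\]

The \'etale part of a ramified $\ZZ_p$-tower was studied by Mazur and Wiles \cite{MW} and by Crew \cite{Crew}, and the Igusa tower by Cais \cite{Hida1}. In \cite{Cais}, Cais treated arbitrary $\Gamma$, and in \'etale towers also the local--local part. His theorem is the starting point for the work of Cais and Lewis \cite{CL} on Newton polygons. For related results at finite level, see Greither and Popescu \cite{GP} on Tate modules of Picard $1$-motives, and Garnek \cite{Garnek} on crystalline cohomology for groups with cyclic Sylow $p$-subgroup.

The proof in \cite{Cais}, which is the only proof of the full theorem known to us, works modulo $p$. It passes to de~Rham cohomology by Oda's theorem \cite{Oda} and quotes two theorems of Nakajima \cite{Nak85} for freeness. For control it proves that various trace maps are surjective, using injectivity results for Picard schemes of smooth and singular curves.

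We replace these steps by two observations. First, the Cartier operator lowers the order of poles, so its bijective part does not change when arbitrary poles are allowed over $\Sigma$. This lets us delete the branch points and work with an \'etale cover of affine curves. Second, it is enough to work modulo $F$, where the Dieudonn\'e module is just the cotangent space. The identity $\pi^*\pi_*=\sum_h h^*$ then yields control from pullback of differentials alone.

To state the theorem, choose a nonempty finite set $S\supseteq\Sigma$ of closed points of $X_0$, and let $S_n$ be its reduced preimage in $X_n$. Let $\G_{n,S}$ be the $p$-divisible group of the generalized Jacobian of $X_n$ with modulus $S_n$. Following \cite{Cais}, put
\[
\D_{n,S}^{\mult}:=\D(\G_{n,S}^{\mult}),\qquad
\D_{n,S}^{\loc}:=\D(\G_{n,S}^{\loc}),\qquad
\D_{n,S}^{\et}:=\D\big((\G_{n,S}^{\mult})^\vee\big).
\]
In the first two cases the transition maps are $\D(\pi^*)$ and $h\in\Gamma$ acts by $\D(h^*)$. In the third we use $\D((\pi_*)^\vee)$ and $\D((h_*)^\vee)$. Set $\D_S^\star:=\varprojlim_n\D_{n,S}^\star$. We extend $\sigma$ to $\Lambda$ by letting it fix $\Gamma$, and write $\lambda\mapsto\bar\lambda$ for the continuous $W$-linear anti-involution of $\Lambda$ that inverts $\Gamma$. The \emph{$\Lambda$-dual} of a left module $M$ is the left module of continuous additive maps $\varphi:M\to\Lambda$ with $\varphi(\lambda x)=\varphi(x)\bar\lambda$. Finally, $g$ and $\gamma$ are the genus and the $p$-rank of $X_0$.

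\begin{thmx}[Cais]\label{main}
Let $\star\in\{\mult,\et\}$, or let $\star=\loc$ and $\Sigma=\emptyset$.
\begin{enumerate}
\item The $\Lambda$-module $\D_S^\star$ is free. Its rank is $\gamma+\deg S-1$ for $\star\in\{\mult,\et\}$, and $2(g-\gamma)$ for $\star=\loc$.
\item For every $n$, projection induces an isomorphism $\Lambda_n\otimes_\Lambda\D_S^\star\simeq\D_{n,S}^\star$ that commutes with $F$ and $V$.
\item There are canonical pairings $\D_S^{\mult}\times\D_S^{\et}\to\Lambda$ and, if $\Sigma=\emptyset$, $\D_S^{\loc}\times\D_S^{\loc}\to\Lambda$, satisfying
\[
(\lambda x,\mu y)=\mu\,(x,y)\,\bar\lambda,\qquad (Fx,y)=\sigma(x,Vy),\qquad (Vx,y)=\sigma^{-1}(x,Fy).
\]
The maps $y\mapsto(\cdot,y)$ and $x\mapsto\overline{(x,\cdot)}$ identify each factor with the $\Lambda$-dual of the other.
\end{enumerate}
\end{thmx}

\begin{remark}
This contains both main theorems of \cite{Cais}. The one for ramified towers is the case $S=\Sigma$; total ramification is assumed there, but we do not need it. The one for \'etale towers is the case $\Sigma=\emptyset$, $S=\{x_0\}$. The rank $\gamma$ stated there presupposes $\deg x_0=1$, as one sees from (ii) with $n=0$.
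\end{remark}

The companion theorems of \cite{Cais} on the modules $\D^\star$ follow formally. Let $\T_n:=\ker(\G_{n,S}\to\G_n)$ and $\Q_n:=\T_n^\vee$, and put $I_n:=\ker(\Lambda\to\Lambda_n)$ and $I:=I_0$.

\begin{corx}\label{cor}
We have $\D^{\loc}=\D_S^{\loc}$. Moreover, the following hold compatibly with $F$ and $V$.
\begin{enumerate}
\item Suppose that $S=\Sigma$ and that every point of $S$ is totally ramified in the tower. Then $\D^{\et}\simeq\D_S^{\et}$, and there are exact sequences
\begin{gather*}
0\to\D^{\mult}\to\D_S^{\mult}\to\D(\T_0)\to0,\\
0\to\D(\Q_0)\to\Lambda_n\otimes_\Lambda\D^{\et}\to\D(\G_n^{\et})\to0,\\
0\to(I_n/I_nI)\otimes_W\D(\T_0)\to\Lambda_n\otimes_\Lambda\D^{\mult}\to\D(\G_n^{\mult})\to0.
\end{gather*}
\item Suppose that $\Sigma=\emptyset$, that $S$ is one point, and that every $S_n$ consists of $k$-rational points. A compatible choice of points in the $S_n$ gives exact sequences
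\[
0\to\Lambda\to\D_S^{\et}\to\D^{\et}\to0,\qquad 0\to\D^{\mult}\to\D_S^{\mult}\to I\to0,
\]
where $F=\sigma$ on $\Lambda$ and $F=p\sigma$ on $I$. Furthermore $\Lambda_n\otimes_\Lambda\D^{\et}\simeq\D(\G_n^{\et})$ and $\Tor_1^\Lambda(\Lambda_n,\D^{\et})\simeq W$.
\end{enumerate}
\end{corx}

In \cite{Cais} the second sequence of (ii) has a further term $\varprojlim^1_n\D(\G_n^{\mult})$, whose vanishing is left open; we will see that it is always zero. We do not revisit the applications to class groups in \cite{Cais}, which take these control statements as input, or the failure of finite generation for $\D^{\loc}$ in ramified towers.

\begin{remark}[Sources]
The passage from Dieudonn\'e modules to differentials and the pairing \eqref{pairing} come from \cite{Hida1,Cais}. Propositions \ref{ram} and \ref{etale} are essentially Nakajima's theorems \cite{Nak85}, and the \v{C}ech argument for the second goes back to \cite{Nak84}. The effect of the Cartier operator on poles is well known; see \cite[\S2.1]{Hida1}. Splitting a finite bijective part off a large space is the idea behind Hida's ordinary projector \cite{Hida}, but we have not seen it used to prove Nakajima's theorem. Lemma \ref{descent} is the classical averaging argument of Higman \cite{Higman}. Lemma \ref{lift} adapts the criteria for cohomological triviality in \cite[Ch.~IX]{SerreLF}, with $F$ in the role of $p$.
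\end{remark}

\section{Preliminaries}

\subsection{Towers of modules}

Let $G$ be a finite $p$-group, and write $M^G$ and $M_G$ for invariants and coinvariants. If $P$ is a projective $k[G]$-module, then $H_1(G,P)=0$ and $\sum_{h\in G}h:P_G\to P^G$ is bijective, since this is so for $P=k[G]$. A power of the augmentation ideal of $W[G]$ lies in $pW[G]$, so a finitely generated $W[G]$-module with zero coinvariants is zero.

Call a Dieudonn\'e module $M$ \emph{connected} if it is finite free over $W$ and $F^rM\subseteq pM$ for some $r$. Since $FV=VF=p$, the map $F$ is then injective and $M/FM$ is a $k$-vector space.

\begin{lem}\label{lift}
Let $M$ and $N$ be connected Dieudonn\'e modules, with $G$ acting on $M$ and acting trivially on $N$. Let $\rho:M\to N$ and $\iota:N\to M$ be equivariant maps of Dieudonn\'e modules with $\iota\rho=\sum_{h\in G}h$. Assume that
\begin{equation}\label{hyp}
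\text{$M/FM$ is $k[G]$-projective, and $\iota$ induces an isomorphism $N/FN\simeq(M/FM)^G$.}
\end{equation}
Then $\rho$ is surjective, and any lift along $\rho$ of a $W$-basis of $N$ is a $W[G]$-basis of $M$.
\end{lem}

\begin{proof}
Consider the induced map $\rho_G:M_G\to N$. Modulo $F$, its composite with the isomorphism in \eqref{hyp} is the bijection $\sum h$. So $\rho_G$ is bijective modulo $F$, and $F$ is surjective on its cokernel. It is also surjective on its kernel: an element of the kernel has the form $Fx$, and $\rho_G(x)=0$ because $F$ is injective on $N$. Since $F$ is topologically nilpotent on the finitely generated $W$-modules $M_G$ and $N$, the kernel and cokernel vanish. Thus $\rho_G$ is bijective.

Next, the exact sequence $0\to M\xrightarrow{F}M\to M/FM\to0$ shows that $F$ is surjective on $H_1(G,M)$. For large $r$ we have $F^r=|G|u$ for an additive $G$-endomorphism $u$ of $M$, and $|G|$ kills $H_1(G,M)$. Hence $H_1(G,M)=0$.

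A lift of a basis of $N$ defines a map $\phi:W[G]^d\to M$ that is bijective on coinvariants. Thus $(\coker\phi)_G=0$, and $\phi$ is surjective. As $H_1(G,M)=0$, we also get $(\ker\phi)_G=0$, and $\phi$ is injective.
\end{proof}

\begin{prop}\label{tower}
For $n\ge0$ let $M_n$ be a connected Dieudonn\'e module with an action of $\Gamma/\Gamma_n$. For $n\ge m$ let $\rho:M_n\to M_m$ and $\iota:M_m\to M_n$ be $\Gamma$-equivariant maps, compatible with composition, that satisfy the hypotheses of Lemma \ref{lift} for $G=\Gamma_m/\Gamma_n$. Give the dual Dieudonn\'e modules $M_n':=\Hom_W(M_n,W)$ the contragredient action, and the transposes $\iota^t$ as transition maps.

Then $M:=\varprojlim M_n$ and $M':=\varprojlim M_n'$ are $\Lambda$-free of rank $d:=\operatorname{rank}_WM_0$, projection gives $\Lambda_n\otimes_\Lambda M\simeq M_n$ and $\Lambda_n\otimes_\Lambda M'\simeq M'_n$, and there is a canonical pairing $M\times M'\to\Lambda$ with the properties in Theorem \ref{main}\,(iii).
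\end{prop}

\begin{proof}
The maps $\rho$ are surjective, so a $W$-basis of $M_0$ lifts to a compatible system of elements $e_{n,1},\dots,e_{n,d}\in M_n$. By Lemma \ref{lift} these form a $\Lambda_n$-basis of $M_n$. They identify the tower $\{M_n\}$ with $\{\Lambda_n^d\}$.

Write $\langle x,y\rangle:=y(x)$ for $x\in M_n$ and $y\in M_n'$, and define
\begin{equation}\label{pairing}
(x,y)_n:=\sum_{h\in\Gamma/\Gamma_n}\langle hx,y\rangle\,h\in\Lambda_n.
\end{equation}
This satisfies the three identities in Theorem \ref{main}\,(iii): the first by reindexing the sum, and the others because $F$ and $V$ commute with $\Gamma$ and are adjoint under $\langle\cdot,\cdot\rangle$. Since
\[
\langle h\rho x,\iota^ty\rangle=\langle\iota\rho hx,y\rangle=\sum_{u\in\Gamma_m/\Gamma_n}\langle uhx,y\rangle,
\]
the image of $(x,y)_n$ in $\Lambda_m$ is $(\rho x,\iota^ty)_m$.

The $\Lambda_n$-linear map $M_n'\to\Lambda_n^d$, $y\mapsto((e_{n,i},y)_n)_i$, lists the values of $y$ on the $W$-basis $\{he_{n,i}\}$, so it is bijective. By the previous paragraph these maps identify the tower $\{M_n'\}$ with $\{\Lambda_n^d\}$. In the limit, $M$ and $M'$ both become $\Lambda^d$ and the pairing becomes $(a,b)=\sum_ib_i\bar a_i$. All the assertions follow.
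\end{proof}

\subsection{Covers of curves}

In the rest of this section, $\pi:Y\to X$ is a generically Galois cover of curves with group $G$. It is \'etale outside a nonempty finite set $S$ of closed points of $X$, and $T$ is the reduced preimage of $S$.

\begin{lem}\label{descent}
Let $U\subseteq X$ be an affine open over which $\pi$ is \'etale, and let $\mathscr L$ be a line bundle on $X$. Then $P:=H^0(\pi^{-1}U,\pi^*\mathscr L)$ is a projective $k[G]$-module, and $P^G=H^0(U,\mathscr L)$.
\end{lem}

\begin{proof}
Write $U=\Spec A$ and $\pi^{-1}U=\Spec B$, so that $P=B\otimes_AH^0(U,\mathscr L)$. The second claim holds because $B^G=A$ and $H^0(U,\mathscr L)$ is flat. As $B/A$ is \'etale, there is $\theta\in B$ with $\sum_hh(\theta)=1$. Then $x\mapsto\sum_hh\otimes\theta\,h^{-1}(x)$ is a $k[G]$-linear section of the action map from the free module $k[G]\otimes_kP$ onto $P$.
\end{proof}

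\subsection{Generalized Jacobians and Dieudonn\'e modules}

We use the following classical facts. The first two descend from $\bar k$ to the perfect field $k$.

\smallskip
\noindent(a) \emph{Generalized Jacobians} \cite[Ch.~V]{SerreAG}, \cite[\S\S8.1, 9.2]{BLR}. The group $J_{X,S}$ classifies line bundles of degree zero on $X$ trivialized along $S$. It is an extension of the Jacobian by the torus $(\Res_{S/k}\Gm)/\Gm$. Its $\bar k$-points are the divisors of degree zero prime to $S$, modulo divisors of functions equal to $1$ on $S$. Pullback and pushforward of divisors give homomorphisms $\pi^*:J_{X,S}\to J_{Y,T}$ and $\pi_*:J_{Y,T}\to J_{X,S}$. (The first is pullback of line bundles. The second exists by Rosenlicht's universal property, as the norm of a function equal to $1$ on $T$ is equal to $1$ on $S$.) Likewise $h\in G$ gives $h^*=h_*^{-1}$. Evaluating on divisors shows that
\begin{equation}\label{norm}
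\pi^*\pi_*=\sum_{h\in G}h^*.
\end{equation}
On ordinary Jacobians, the principal polarizations identify $(\pi_*)^\vee$ with $\pi^*$ and $(h_*)^\vee$ with $h^*$.

\smallskip
\noindent(b) \emph{Invariant forms} \cite[Ch.~V, no.~10]{SerreAG}. Pullback along an Abel--Jacobi map $X\setminus S\to J_{X,S}$ identifies the invariant $1$-forms on $J_{X,S}$ with
\[
\omega_X:=H^0(X,\Omega^1_X(S)),
\]
independently of the base point. We define $\omega_Y$ in the same way, using $T$.

\smallskip
\noindent(c) \emph{Dieudonn\'e theory} \cite[Ch.~III]{Fontaine}. The functor $\D$ is additive, exact, and compatible with duality. For a $p$-divisible group $\G$, the module $\D(\G)$ is $W$-free of rank the height of $\G$, and is connected if $\G$ is. The quotient $\D(\G)/F\D(\G)$ is naturally the cotangent space of $\G[p]$.

\smallskip
\noindent(d) \emph{The Cartier operator} \cite{Cartier}. This is a $\sigma^{-1}$-linear operator $C$ from closed $1$-forms to $1$-forms on a smooth variety, and it commutes with pullback. For a vector field $\partial$ it satisfies $\langle C\eta,\partial\rangle^p=\langle\eta,\partial^p\rangle-\partial^{p-1}\langle\eta,\partial\rangle$. In a local parameter $t$ on a curve over $\bar k$,
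\begin{equation}\label{cartier}
C\Big(\sum_ia_it^i\,\frac{dt}{t}\Big)=\sum_ia_{pi}^{1/p}\,t^i\,\frac{dt}{t}.
\end{equation}

\begin{lem}\label{dict}
Write $\omega_X=\omega_X^{\mult}\oplus\omega_X^{\loc}$, where $C$ is bijective on the first summand and nilpotent on the second. For $\star\in\{\mult,\loc\}$, the module $\D(J_{X,S}[p^\infty]^\star)$ modulo $F$ is canonically $\omega_X^\star$. Under these identifications for $X$ and $Y$, the maps $\D(\pi_*)$ and $\D(h_*)$ become pullback of differentials.
\end{lem}

\begin{proof}
Put $J=J_{X,S}$. Multiplication by $p$ has zero differential, so $J[p]$ and $J$ have the same cotangent space. By (b) and (c), $\D(J[p^\infty])$ modulo $F$ is therefore $\omega_X$. The last assertion holds because pushforward commutes with Abel--Jacobi maps.

It remains to match the summands. Invariant forms $\eta$ on $J$ are closed, and $\langle\eta,\partial\rangle$ is constant for invariant $\partial$. So by (d), $C$ is the semilinear transpose of $\partial\mapsto\partial^p$ on $\operatorname{Lie}J=\operatorname{Lie}J[p]^{\mult}\oplus\operatorname{Lie}J[p]^{\loc}$. That operation is bijective on the first summand and nilpotent on the second, because over $\bar k$ the two Frobenius kernels are successive extensions of copies of $\mu_p$ and of $\alpha_p$ respectively \cite[\S\S14--15]{Mumford}.
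\end{proof}

\section{Proofs}

Let $\star\in\{\mult,\loc\}$, and take $M_n=\D_{n,S}^\star$, $\rho=\D(\pi^*)$ and $\iota=\D(\pi_*)$. By \eqref{norm}, $\iota\rho$ is the sum of the elements of $\Gamma_m/\Gamma_n$. By Lemma \ref{dict}, the remaining hypothesis \eqref{hyp} of Proposition \ref{tower} is the following statement, for each cover $Y=X_n\to X=X_m$:
\begin{equation}\label{goal}
\text{$\omega_Y^\star$ is $k[G]$-projective, and pullback is an isomorphism $\omega_X^\star\simeq(\omega_Y^\star)^G$.}
\end{equation}
We prove it for the covers $\pi:Y\to X$ of \S2.2.

\subsection{The multiplicative and \'etale parts}

\begin{prop}\label{ram}
Statement \eqref{goal} holds for $\star=\mult$, whatever the ramification over $S$.
\end{prop}

\begin{proof}
Let $E_Y:=H^0(Y\setminus T,\Omega^1_Y)$, and let $E_Y^{\nil}$ be the subspace of forms killed by some power of $C$. By \eqref{cartier}, $C$ turns a pole of order $a\ge1$ into one of order at most $\lceil a/p\rceil$. So for $\eta\in E_Y$ and large $r$, the form $C^r\eta$ lies in $\omega_Y$, and after increasing $r$ it lies in $\omega_Y^{\mult}$. Since $C$ is bijective there, $C^r\eta=C^r\eta'$ for some $\eta'\in\omega_Y^{\mult}$. Hence
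\[
E_Y=\omega_Y^{\mult}\oplus E_Y^{\nil},\qquad\text{and likewise}\qquad E_X=\omega_X^{\mult}\oplus E_X^{\nil}.
\]
The action of $G$ and pullback along $\pi$ respect these decompositions.

Now $X\setminus S$ is affine and $\pi$ is \'etale over it, so $\Omega^1_Y=\pi^*\Omega^1_X$ on $Y\setminus T$. By Lemma \ref{descent}, $E_Y$ is projective and $E_Y^G=E_X$. Both properties pass to direct summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\star=\mult,\et$]
By Proposition \ref{ram}, we may apply Proposition \ref{tower} to $M_n=\D_{n,S}^{\mult}$. As $\D$ is compatible with duality, the dual tower $\{M_n'\}$ is $\{\D_{n,S}^{\et}\}$, with its given action and transition maps. The rank $d$ is the height of $\G_{0,S}^{\mult}$. This is $\gamma+\deg S-1$, because the torus in (a) has dimension $\deg S-1$.
\end{proof}

\begin{remark}
Projective $k[G]$-modules are free, so Proposition \ref{ram} shows that $\omega_Y^{\mult}$ is free of rank $\dim\omega_X^{\mult}$. This is \cite[Theorem 1]{Nak85}. Comparing dimensions gives the Deuring--Shafarevich formula $\gamma_Y+\deg T-1=|G|(\gamma_X+\deg S-1)$ for the $p$-ranks.
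\end{remark}

\subsection{The local--local part of an \'etale tower}

\begin{prop}\label{etale}
If $\pi$ is \'etale, then \eqref{goal} holds for $\star=\loc$.
\end{prop}

\begin{proof}
Here $\Omega^1_Y(T)=\pi^*\Omega^1_X(S)$, and this line bundle has no $H^1$, since its degree exceeds that of $\Omega^1_Y$. Cover $X$ by two affine opens. The \v{C}ech complex for their preimages gives an exact sequence of $k[G]$-modules
\[
0\to\omega_Y\to P^0\to P^1\to0.
\]
By Lemma \ref{descent}, $P^0$ and $P^1$ are projective, and their invariants form the \v{C}ech complex of $\Omega^1_X(S)$. So the sequence splits, $\omega_Y$ is projective, and $\omega_Y^G=\omega_X$. Now pass to the summand $\omega_Y^{\loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\star=\loc$]
By Proposition \ref{etale}, we may apply Proposition \ref{tower} to $M_n=\D_{n,S}^{\loc}$. A torus has no local--local part, so $\G_{n,S}^{\loc}=\G_n^{\loc}$. In particular $d=2(g-\gamma)$. By (a), the principal polarizations identify the tower $\{M_n'\}$ with $\{M_n\}$, compatibly with $\Gamma$, $F$ and $V$.
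\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Removing the modulus}

\begin{proof}[Proof of Corollary \ref{cor}]
We have just seen that $\G_{n,S}^{\loc}=\G_n^{\loc}$, so $\D^{\loc}=\D_S^{\loc}$. From (a) and duality we obtain exact sequences of towers
\begin{equation}\label{level}
0\to\D(\G_n^{\mult})\to\D_{n,S}^{\mult}\to\D(\T_n)\to0,\qquad
0\to\D(\Q_n)\to\D_{n,S}^{\et}\to\D(\G_n^{\et})\to0.
\end{equation}
They stay exact in the limit, by the standard fact that $\varprojlim^1A_n=0$ for any tower of finitely generated $W$-modules. Indeed, the endomorphism $(a_n)\mapsto(a_n-\rho a_{n+1})$ of $\prod A_n$ is surjective modulo $p$ by the Mittag--Leffler criterion, and $\prod A_n$ is $p$-adically complete.

Put $R_n:=\bigoplus_{t\in S_n}W(k(t))$. The description of the torus in (a) gives
\[
\D(\T_n)=\ker(\operatorname{tr}:R_n\to W),\qquad \D(\Q_n)=\coker(W\to R_n),
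\]
with $F=p\sigma$ on the first and $F=\sigma$ on the second. On the tori, $\pi^*$ and $\pi_*$ are induced by pullback and norm of functions. So over $\bar k$ the transition maps send the basis vector $[t]$ to $[\pi t]$ and to $e_t[\pi t]$ respectively, where $e_t$ is the ramification index.

In case (i), $\{\D(\T_n)\}$ is the constant tower $\D(\T_0)$, with trivial action. Also $\D(\Q_n)=\D(\Q_0)$, with transition maps $[\Gamma_m:\Gamma_n]$, so this tower has limit zero. The limits of \eqref{level} give the first sequence and $\D^{\et}\simeq\D_S^{\et}$. The second sequence then follows from \eqref{level} and Theorem \ref{main}\,(ii). For the third, apply $\Lambda_n\otimes_\Lambda-$ to the first, and use Theorem \ref{main} together with $\Tor_1^\Lambda(\Lambda/I_n,\Lambda/I)=I_n/I_nI$.

In case (ii), the chosen points identify $\{R_n\}$ with $\{\Lambda_n\}$. Then $\D(\T_n)=\ker(\Lambda_n\to W)$ and $\D(\Q_n)=\Lambda_n/W\nu_n$, where $\nu_n$ is the sum of the elements of $\Gamma/\Gamma_n$. Since $\nu_n$ maps to $[\Gamma_m:\Gamma_n]\nu_m$, these towers have limits $I$ and $\Lambda$. This gives the two sequences. Applying $\Lambda_n\otimes_\Lambda-$ to the first and using Theorem \ref{main}, we get the exact sequence
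\[
0\to\Tor_1^\Lambda(\Lambda_n,\D^{\et})\to\Lambda_n\to\D_{n,S}^{\et}\to\Lambda_n\otimes_\Lambda\D^{\et}\to0.
\]
The middle map has kernel $W\nu_n\simeq W$ and image $\D(\Q_n)$. The last two assertions now follow from \eqref{level}.
\end{proof}

\end{document}
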